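\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\dg}{\mathrm{dg}}
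\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{A short proof of the motivic Atiyah-Segal completion theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a localizing $\bbA^1$-homotopy invariant of dg categories and $X$ a smooth scheme on which a split torus $T$ acts. Tabuada and Van den Bergh proved that, when $X$ is $T$-filtrable, the Borel construction computes the derived completion of $E([X/T])$ at the augmentation ideal, and that on homotopy groups this is the classical completion. We give a short proof of their theorem. An explicit homotopy identifies each finite stage of the Borel construction with a Koszul complex on $E([X/T])$. The derived statement follows formally, without filtrability, and the classical statement reduces to the regularity of a single sequence. The proof needs no formality theorem, no vanishing of negative $K$-groups and no projective bundle theorem. Noncommutative motives serve only to define the module structure.
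\end{abstract}

\maketitle

\section{Statement of results}\label{sec:intro}

Fix a base field $k$. Inverting the Morita equivalences between small differential graded (=dg) categories over $k$ produces an $\infty$-category $\dgcat(k)_\infty$; consult \cite{Keller}. The objects of interest here are the dg categories $\perf_\dg(\mathcal{X})$ of perfect complexes on algebraic stacks $\mathcal{X}$. Let $\cD$ be a stable presentable $\infty$-category. In the terminology of Tabuada and Van den Bergh \cite{TV}, a {\em localizing $\bbA^1$-homotopy invariant} is an $\infty$-functor $E\colon \dgcat(k)_\infty \to \cD$ with the following properties:
\begin{itemize}
\item[(C1)] Short exact sequences of dg categories become cofiber sequences.
\item[(C2)] The morphism $E(\cA)\to E(\cA\otimes k[t])$ is an equivalence for every $\cA$.
\item[(C3)] $E$ is the composite of an $\infty$-functor satisfying (C1) and preserving filtered colimits, followed by an exact $\infty$-functor (possibly the identity).\footnote{Exactness is tacit in the formulation of \cite{TV}, and is used in \S5 and \S8 of that article. We need (C3) only to define the module structure which appears in the statement of the theorem.}
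\end{itemize}
We fix such an $E$ and abbreviate $E(\perf_\dg(\mathcal{X}))$ to $E(\mathcal{X})$.

\begin{notation}
Let $T=\bbG_m^r$, with coordinate characters $\chi_1,\ldots,\chi_r$. The augmentation ideal $I$ of the representation ring $R(T)=\bbZ[\chi_1^{\pm1},\ldots,\chi_r^{\pm1}]$ is generated by the elements $x_i:=1-\chi_i^{-1}$. By a {\em smooth $T$-scheme} we mean a smooth, separated, quasi-compact $k$-scheme $X$ with an action of $T$, and we put
$$E[X]:=E([X/T])\,.$$
Let $\bullet:=\Spec(k)$, and let $U_{i,j}$ be the scheme $\bbA^j\backslash\{0\}$ with $T$ acting through $\chi_i$. For $o\in\cD$ and $n\in\bbZ$, put $\pi_{o,n}(-):=\Hom_{\Ho(\cD)}(o[n],-)$.
\end{notation}

The object $E[X]$ is a module over the $\mathbb{E}_\infty$-ring $K([\bullet/T])$, whose $\pi_0$ is $R(T)$. It therefore has a derived completion $E[X]^\wedge_I$; consult \S\ref{sec:action}. The {\em Borel construction} is the module
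$$E_T(X):=\mathrm{lim}_{j\geq1}\,E[X\times U_{1,j}\times\cdots\times U_{r,j}]=\mathrm{lim}_{j\geq1}\,E(X\times^T(\bbA^j\backslash\{0\})^r)\,,$$
with transition maps induced by $\bbA^j=\bbA^j\times\{0\}\subset\bbA^{j+1}$. Pull-back defines a module map $E[X]\to E_T(X)$.

As in \cite{TV}, we call $X$ {\em $T$-filtrable} if its fixed locus $X^T$ is smooth and projective, with connected components $Z_0,\ldots,Z_m$, and there is a chain of $T$-stable closed subschemes
\begin{equation}\label{eq:filtration}
\emptyset=X_{-1}\subset X_0\subset\cdots\subset X_m=X
\end{equation}
such that each $W_a:=X_a\backslash X_{a-1}$ is a $T$-equivariant vector bundle $q_a\colon W_a\to Z_a$ with zero section $Z_a\subset W_a$.

We give a new proof of the following result.

\begin{theorem}[Motivic Atiyah-Segal completion theorem]\label{thm:main}
Let $X$ be a smooth $T$-scheme.
\begin{itemize}
\item[(i)] The module $E_T(X)$ is $I$-complete, so that pull-back induces a module map $\theta\colon E[X]^\wedge_I\to E_T(X)$.
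\item[(ii)] The map $\theta$ is an equivalence.
\item[(iii)] If $X$ is $T$-filtrable, then for all $o\in\cD$ and $n\in\bbZ$ there are canonical isomorphisms
$$\pi_{o,n}(E[X]^\wedge_I)\simeq(\pi_{o,n}E[X])^\wedge_I\qquad\quad \pi_{o,n}E_T(X)\simeq\mathrm{lim}_{j\geq1}\,\pi_{o,n}E(X\times^T(\bbA^j\backslash\{0\})^r)\,,$$
with the ordinary $I$-adic completion and the ordinary inverse limit on the right.
\end{itemize}
\end{theorem}

For $T$-filtrable $X$ this is \cite[Thm.~1.5]{TV}; the further hypotheses made there, geometric normality and reducedness, follow from smoothness. Items (i)-(ii) are thus obtained here in greater generality.

\begin{remark}[Strategy of proof]
The proof in \cite{TV} computes both sides for trivial actions and then carries each of the three items along the filtration \eqref{eq:filtration}. We compute instead the Borel tower of an arbitrary $X$.

On a vector bundle, a coherent sheaf supported on the zero section is a coherent sheaf $\cF$ on the base together with a nilpotent action $\nu$ of the linear functions. The homotopy
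\begin{equation}\label{eq:homotopy}
(\cF,\nu)\longmapsto(\cF[t],t\nu)
\end{equation}
contracts this action to zero. The resulting Thom isomorphism shows that taking the product with $U_{i,j}$ cones off $x_i^j$ (\S\ref{sec:bundle}), and items (i)-(ii) follow formally. Item (iii) follows once $x_1,\ldots,x_r$ is known to be a regular sequence on $\pi_{o,\ast}E[X]$. For trivial actions this holds because the coordinate subtori are retracts of $T$. The filtration is used once, to write down an equivalence $E[X^T]\simeq E[X]$ (\S\ref{sec:devissage}).

This removes the following parts of \cite{TV}:
\begin{itemize}
\item the equivariant formality theorem and flat excision;
\item the computation of morphisms in two categories of noncommutative motives, and the transfer of splittings from one to the other;
\item the comparison of $K$-theory with homotopy $K$-theory, and the vanishing of negative $K$-groups;
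\item Beilinson's exceptional collection;
\item the inductive control of torsion and of $\mathrm{lim}^1$-terms in multi-towers.
\end{itemize}
\end{remark}

\begin{remark}[Sources of the ideas]
Computing the Borel tower of a circle by a Thom isomorphism, and then adding one circle at a time, is the original method of Atiyah and Segal \cite{AS}. Proving invariance under vector bundles by scaling is standard; consult \cite{Weibel,KR}. Rescaling a nilpotent operator, as in \eqref{eq:homotopy}, is a familiar device from the theory of Bass' Nil-groups. Theorem \ref{thm:devissage} is due to Tabuada and Van den Bergh \cite{Gysin}\cite[\S6]{TV}. In reproving it we keep their use of formal tubular neighborhoods and of Mayer-Vietoris, and replace their formality argument by \eqref{eq:homotopy}. The decomposition of Corollary \ref{cor:splitting} is obtained differently in \cite[\S8]{TV}, and for $K$-theory in \cite{Krishna}. Splitting a cellular filtration by closures of graphs is Karpenko's method for Chow motives \cite{Karpenko}, applied to torus actions by Brosnan \cite{Brosnan}. No result of \cite{Gysin,TV} is assumed in our proofs.
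\end{remark}

\section{Applications}

\subsection{Homotopy $K$-theory}
For $E=KH$, items (ii)-(iii) recover the torus case of Krishna's completion theorem \cite{Krishna}. Krishna also showed that the statement on homotopy groups fails for $X=\bbG_m/\mu_2$ over $\mathbb{C}$, so filtrability cannot simply be dropped from item (iii). For this invariant it was already known that the derived statement needs no filtrability. Carlsson-Joshua \cite{CJ} and Krishna-Nath \cite{KN} proved derived completion theorems for $G$-theory and general linear algebraic groups; for the $K$-theory of singular schemes consult also \cite{CJP,EKS}. In $G$-theory, the Thom isomorphism is supplied by Quillen's d\'evissage theorem. The homotopy \eqref{eq:homotopy} supplies it for every $E$.

\subsection{Other invariants}
Theorem \ref{thm:main} applies to all the invariants of \cite[\S2]{TV}, among them \'etale, semi-topological and topological $K$-theory and, in characteristic zero, periodic cyclic homology. For the latter, completion theorems have also been obtained through derived loop spaces \cite{Chen,KN}. For an arbitrary $E$, we know of no earlier proof besides that of \cite{TV}. The extension to reductive groups in \cite{TV} is deduced from the statement of Theorem \ref{thm:main} by a separate argument, which we do not revisit.

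\section{Derived categories of quotient stacks}\label{sec:derived}

Let $Y$ be a smooth $T$-scheme and $C\subset Y$ a $T$-stable closed subset. A subscript $C$ indicates set-theoretic support in $C$. Thus $\coh([Y/T])_C$ is the abelian category of equivariant coherent sheaves supported in $C$, and $E[Y]_C:=E(\perf_\dg([Y/T])_C)$. Functors between derived categories are derived. We use three standard facts.
\begin{itemize}
\item[(F1)] Every equivariant quasi-coherent sheaf on $Y$ is the union of its equivariant coherent subsheaves, and $\perf([Y/T])=\cD^b(\coh([Y/T]))$ since $Y$ is regular; consult \cite[\S2]{AB} and \cite[\S2]{KR}.
\item[(F2)] The category $\cD_{\mathrm{Qcoh}}([Y/T])_C$ is compactly generated, and its compact objects form $\perf([Y/T])_C$; consult \cite[Lem.~2.7 and Prop.~3.3]{KR}. The resolution property required there holds by \cite[Lem.~2.2]{KR}, because $Y$ is normal and has an ample family of line bundles.
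\item[(F3)] Let $\cS$ be a Serre subcategory of an abelian category $\cE$. Suppose that every monomorphism $\cF\to\cG$ with $\cF\in\cS$ remains a monomorphism after composition with some $\cG\to\cG'$ with $\cG'\in\cS$. Then the sequence $0\to\cD^b(\cS)\to\cD^b(\cE)\to\cD^b(\cE/\cS)\to0$ is exact; consult \cite[\S1.15]{Kel99}.
\end{itemize}

\begin{proposition}\label{prop:basic}
\begin{itemize}
\item[(i)] We have $\perf_\dg([Y/T])_C\simeq\cD^b_\dg(\coh([Y/T])_C)$. In particular, $E[Y]_C$ depends only on the system of infinitesimal neighborhoods of $C$ in $Y$, with its $T$-action.
\item[(ii)] For $C'\subset C$ closed and $T$-stable, there is a cofiber sequence $E[Y]_{C'}\to E[Y]_C\to E[Y\backslash C']_{C\backslash C'}$.
\item[(iii)] Let $T$ act trivially on $\bbA^1=\Spec(k[t])$. The restrictions $E[Y\times\bbA^1]_{C\times\bbA^1}\to E[Y]_C$ to $t=0$ and to $t=1$ agree in $\Ho(\cD)$.
\end{itemize}
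\end{proposition}
\begin{proof}
Put $\cS=\coh([Y/T])_{C'}$ and $\cE=\coh([Y/T])_C$. By (F1), equivariant coherent sheaves and subsheaves extend from $Y\backslash C'$ to $Y$, so $\cE/\cS=\coh([(Y\backslash C')/T])_{C\backslash C'}$. By the Artin-Rees lemma, the hypothesis of (F3) holds with $\cG'=\cG/J^n\cG$, where $J$ is the ideal of $C'$ and $n\gg0$. The resulting exact sequence gives item (i) when $C=Y$, and then item (ii) in general.

Let $\pr\colon Y\times\bbA^1\to Y$ be the projection. Pull-back defines a dg functor
$$\perf_\dg([Y/T])_C\otimes k[t]\too\perf_\dg([(Y\times\bbA^1)/T])_{C\times\bbA^1}\,.$$
It is fully faithful because $\pr_\ast\pr^\ast\cG=\cG\otimes k[t]$ and perfect complexes are compact. Its image generates, by (F2), because $\pr_\ast$ is conservative. Hence it is a Morita equivalence, and $E(\pr^\ast)$ is invertible by (C2). Both restrictions in item (iii) are left inverse to $E(\pr^\ast)$.
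\end{proof}

\section{$K$-theory action and completion}\label{sec:action}

We recall how the module structure in Theorem \ref{thm:main} is defined. Let $\mathrm{U}$ be the universal $\infty$-functor which satisfies (C1) and preserves filtered colimits. It is symmetric monoidal, and $\mathrm{U}(k)$ corepresents nonconnective $K$-theory; consult \cite[\S8]{book}. Condition (C3) gives $E=\overline{E}\circ\mathrm{U}$ with $\overline{E}$ exact. If a dg category $\cA$ is a module over $\perf_\dg([\bullet/T])$, then $\mathrm{U}(\cA)$ is a module over $\mathrm{U}([\bullet/T])$, hence over $K([\bullet/T])$, and $\overline{E}$ carries the latter action to $E(\cA)$.

By construction, $\perf_\dg([\bullet/T])$-linear dg functors induce module maps, and tensoring with a complex of representations induces multiplication by its class in $R(T)$. Equivariant pull-backs, push-forwards and tensor products are linear in this sense. From now on, ``module'' means $K([\bullet/T])$-module in $\cD$.

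Given a module $M$ and $x\in R(T)$, put
$$L_xM:=\mathrm{lim}\big(\cdots\stackrel{x}{\too}M\stackrel{x}{\too}M\big)\,.$$
The functor $L_x$ is exact and preserves limits, and $x$ acts invertibly on $L_xM$. We need two facts from \cite[\S4.1-\S4.2]{Lurie}:
\begin{itemize}
\item[(L1)] A module $M$ is $I$-complete if and only if $L_{x_i}M=0$ for $1\leq i\leq r$.
\item[(L2)] The completion $(-)^\wedge_I$, which is left adjoint to the inclusion of the $I$-complete modules, is exact and annihilates every module on which some element of $I$ acts invertibly.
\end{itemize}

\section{Equivariant vector bundles}\label{sec:bundle}

\begin{theorem}[Homotopy invariance and Thom isomorphism]\label{thm:Thom}
Let $p\colon N\to Y$ be an equivariant vector bundle over a smooth $T$-scheme, with zero section $s$. Then $p^\ast\colon E[Y]\to E[N]$ and $s_\ast\colon E[Y]\to E[N]_Y$ are equivalences.
\end{theorem}

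\begin{corollary}\label{cor:Euler}
Let $Y$ be a smooth $T$-scheme and $1\leq i\leq r$. There are cofiber sequences of modules
\begin{gather}
E[Y]\stackrel{x_i^j}{\too}E[Y]\too E[Y\times U_{i,j}]\qquad j\geq1\label{eq:finite}\\
L_{x_i}E[Y]\too E[Y]\too\mathrm{lim}_{j\geq1}\,E[Y\times U_{i,j}]\,,\label{eq:infinite}
\end{gather}
in which the right-hand maps are the pull-backs.
\end{corollary}
\begin{proof}
Let $T$ act on $\bbA^j$ through $\chi_i$, and let $p_j$ and $s_j$ be the projection and the zero section of $Y\times\bbA^j$. Proposition \ref{prop:basic}(ii) gives a tower of cofiber sequences
$$E[Y\times\bbA^j]_Y\too E[Y\times\bbA^j]\too E[Y\times U_{i,j}]\qquad j\geq0\,.$$
By Theorem \ref{thm:Thom}, the maps $p_j^\ast$ identify the middle tower with the constant tower $E[Y]$, and $s_{j\ast}$ identifies the $j$-th term on the left with $E[Y]$.

To find the transition maps on the left, resolve the zero section by the Koszul complex on the coordinates $z_1,\ldots,z_j$:
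$$s_{j\ast}(-)\simeq p_j^\ast(-)\otimes\bigotimes_{l=1}^j\big(\cO\otimes\chi_i^{-1}\stackrel{z_l}{\too}\cO\big)\,.$$
On the hyperplane $z_j=0$ the last factor becomes $\cO\otimes(k\oplus\chi_i^{-1}[1])$, and $k\oplus\chi_i^{-1}[1]$ has class $x_i$. So $s_{j\ast}$ restricts to $x_i\cdot s_{(j-1)\ast}$. A tower is determined up to equivalence by its terms and the homotopy classes of its transition maps. Hence the left-hand tower is $\cdots\stackrel{x_i}{\to}E[Y]\stackrel{x_i}{\to}E[Y]$. Its map to the constant tower is the identity at level $0$, and therefore $x_i^j$ at level $j$. This is \eqref{eq:finite}, and the limit over $j$ is \eqref{eq:infinite}.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:Thom}}
We have $s^\ast p^\ast=\id$. Pull-back along the scalar multiplication $N\times\bbA^1\to N$ restricts to $p^\ast s^\ast$ at $t=0$ and to the identity at $t=1$. By Proposition \ref{prop:basic}(iii), $p^\ast s^\ast$ is the identity of $E[N]$.

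Now write $N=\Spec_Y(\Sym\,\cV)$. An object of $\coh([N/T])_Y$ is a pair $(\cF,\nu)$, where $\cF\in\coh([Y/T])$ and $\nu\colon\cV\otimes\cF\to\cF$ is an equivariant map through which the local sections of $\cV$ act as commuting nilpotent operators. In these terms $s_\ast\cF=(\cF,0)$ and $p_\ast(\cF,\nu)=\cF$. Both functors are exact, and $p_\ast s_\ast=\id$. Consider the exact functor
$$\coh([N/T])_Y\too\coh([(N\times\bbA^1)/T])_{Y\times\bbA^1}\qquad(\cF,\nu)\longmapsto(\cF[t],t\nu)\,.$$
Its values are flat over $k[t]$, so their derived restrictions to $t=0$ and $t=1$ are the ordinary ones, namely $(\cF,0)$ and $(\cF,\nu)$. By Proposition \ref{prop:basic}(i) and (iii), $s_\ast p_\ast$ is the identity of $E[N]_Y$.\qed

\section{Equivariant d\'evissage}\label{sec:devissage}

This section is needed only for item (iii) of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:devissage}
Let $\iota\colon W\hookrightarrow Y$ be an equivariant closed immersion of smooth $T$-schemes, where $W$ is covered by $T$-stable affine open subschemes. Then $\iota_\ast\colon E[W]\to E[Y]_W$ is an equivalence.
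\end{theorem}

\begin{corollary}\label{cor:splitting}
If $X$ is a $T$-filtrable smooth $T$-scheme, then the modules $E[X^T]$ and $E[X]$ are equivalent.
\end{corollary}
\begin{proof}
For $0\leq a\leq m$, Proposition \ref{prop:basic}(ii) gives a cofiber sequence of modules
\begin{equation}\label{eq:cell}
E[X]_{X_{a-1}}\too E[X]_{X_a}\too E[X\backslash X_{a-1}]_{W_a}\,.
\end{equation}
The preimages under $q_a$ of the affine open subschemes of $Z_a$ are affine and $T$-stable. So Theorems \ref{thm:Thom} and \ref{thm:devissage} show that $\iota_\ast q_a^\ast\colon E[Z_a]\to E[X\backslash X_{a-1}]_{W_a}$ is an equivalence, where $\iota\colon W_a\hookrightarrow X\backslash X_{a-1}$.

The graph of $q_a$ is a closed subscheme of $Z_a\times(X\backslash X_{a-1})$. Let $\Gamma_a$ be its closure in $Z_a\times X$; it is $T$-stable and lies over $X_a$. Since $Z_a$ is proper and both $Z_a$ and $X$ are smooth, we obtain a dg functor
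$$\perf_\dg([Z_a/T])\too\perf_\dg([X/T])_{X_a}\qquad\cF\longmapsto\pr_{X\ast}(\pr_{Z_a}^\ast\cF\otimes\cO_{\Gamma_a})\,.$$
Its restriction to $X\backslash X_{a-1}$ is $\iota_\ast q_a^\ast$, so it splits \eqref{eq:cell}. Thus $E[X]_{X_a}\simeq E[X]_{X_{a-1}}\oplus E[Z_a]$ as modules, and $E[X]\simeq\bigoplus_aE[Z_a]=E[X^T]$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:devissage}}
We reduce to the case of a zero section, which is Theorem \ref{thm:Thom}.

\subsection*{Step I: affine case}
Assume that $W=\Spec(S)$, and let $J\subset\cO_Y$ be its ideal. The infinitesimal neighborhoods of $W$ are then affine, with coordinate rings $S_n:=\cO_Y/J^{n+1}$. These rings are graded by the characters of $T$.

The identity of $S$ lifts to a compatible system of graded algebra maps $\sigma_n\colon S\to S_n$. Indeed, as $S$ is smooth, $\sigma_{n-1}$ lifts to some algebra map $\sigma\colon S\to S_n$. For homogeneous $f\in S$, write $\sigma(f)=\sigma_n(f)+\epsilon(f)$, where $\sigma_n(f)$ is the component of the same degree as $f$. Then $\epsilon(f)$ lies in the square-zero ideal $J^n/J^{n+1}$. Comparing the components of degree $\deg(fg)$ in $\sigma(fg)=\sigma(f)\sigma(g)$ therefore gives $\sigma_n(fg)=\sigma_n(f)\sigma_n(g)$.

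Likewise, as $P:=J/J^2$ is a projective graded $S$-module, its identity lifts to a compatible system of graded $S$-linear maps $P\to J/J^{n+1}$. Together these lifts give compatible graded algebra maps
$$\Sym_S(P)/\Sym_S^{>n}(P)\too S_n\,.$$
They are bijective, because $\Sym^d_S(P)=J^d/J^{d+1}$ for a regular immersion. So $W$ has the same equivariant infinitesimal neighborhoods in $Y$ as in its normal bundle $N$. By Proposition \ref{prop:basic}(i), this identifies $\iota_\ast$ with the equivalence $s_\ast\colon E[W]\to E[N]_W$ of Theorem \ref{thm:Thom}.

\subsection*{Step II: general case}
For $V\subset W$ open and $T$-stable, put $Y_V:=Y\backslash(W\backslash V)$. If $V=V_1\cup V_2$ and $V_{12}=V_1\cap V_2$, then the square of restrictions
$$\xymatrix@R=1.5em{
E[Y_V]_V\ar[r]\ar[d]&E[Y_{V_1}]_{V_1}\ar[d]\\
E[Y_{V_2}]_{V_2}\ar[r]&E[Y_{V_{12}}]_{V_{12}}}$$
is cartesian. Indeed, by Proposition \ref{prop:basic}(i)-(ii), the map between its horizontal fibers is the equivalence $E[Y_V]_C\to E[Y_{V_2}]_C$, where $C=V\backslash V_1=V_2\backslash V_{12}$. The same holds with $W$ in place of $Y$, and $\iota_\ast$ maps that square to this one. Hence $\iota_\ast\colon E[V]\to E[Y_V]_V$ is an equivalence as soon as it is one for $V_1$, $V_2$ and $V_{12}$. Since $W$ is separated, intersections of affine open subschemes are affine. We conclude from Step I by induction on the size of a finite $T$-stable affine open cover.\qed

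\section{Proof of Theorem \ref{thm:main}}

For $0\leq i\leq r$ and $j\geq1$, put $X(i,j):=X\times U_{1,j}\times\cdots\times U_{i,j}$ and $B_i:=\mathrm{lim}_j\,E[X(i,j)]$. The pull-back map factors as
\begin{equation}\label{eq:chain}
E[X]=B_0\too B_1\too\cdots\too B_r=E_T(X)\,.
\end{equation}

\subsection*{Proof of item (i)}
For each $1\leq i\leq r$, we can write $X(r,j)=Y\times U_{i,j}$ with $Y$ a smooth $T$-scheme. By \eqref{eq:finite}, $L_{x_i}E[X(r,j)]$ is the cofiber of $x_i^j$ acting on $L_{x_i}E[Y]$, which is zero. Passing to the limit gives $L_{x_i}E_T(X)=0$, and (L1) applies.\qed

\subsection*{Proof of item (ii)}
The diagonal is cofinal among the pairs of positive integers $(j,l)$, so
$$B_i=\mathrm{lim}_j\,\mathrm{lim}_l\,E[X(i-1,j)\times U_{i,l}]\,.$$
By \eqref{eq:infinite}, the fiber of $B_{i-1}\to B_i$ is a limit of modules on which $x_i$ acts invertibly. Hence $x_i$ acts invertibly on this fiber. By (L2), every map in \eqref{eq:chain} becomes an equivalence after completion. Since $B_r$ is already complete, $\theta$ is an equivalence.\qed

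\subsection*{Proof of item (iii)}
Fix $o$, and write $\pi_\ast$ for the graded $R(T)$-module $\bigoplus_n\pi_{o,n}$. Call a sequence $y_1,\ldots,y_r\in R(T)$ {\em regular} on an $R(T)$-module $A$ if each $y_i$ acts injectively on $A/(y_1,\ldots,y_{i-1})A$.

\begin{lemma}\label{lem:Koszul}
For any smooth $T$-scheme $X$ and any $j\geq1$, the following are equivalent:
\begin{itemize}
\item[(a)] the sequence $x_1^j,\ldots,x_r^j$ is regular on $A:=\pi_\ast E[X]$;
\item[(b)] the pull-backs $\pi_\ast E[X(i-1,j)]\to\pi_\ast E[X(i,j)]$, for $1\leq i\leq r$, are surjective.
\end{itemize}
When they hold, pull-back induces isomorphisms $A/(x_1^j,\ldots,x_i^j)A\simeq\pi_\ast E[X(i,j)]$.
\end{lemma}
\begin{proof}
Consider the long exact sequence of \eqref{eq:finite} for $Y=X(i-1,j)$. It shows that $x_i^j$ is injective on $\pi_\ast E[Y]$ if and only if the $i$-th pull-back is surjective, and that $\pi_\ast E[X(i,j)]$ is then the cokernel of $x_i^j$. Now use induction on $i$.
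\end{proof}

\begin{lemma}\label{lem:powers}
If $y_1,\ldots,y_r$ is regular on $A$, then so is $y_1^j,\ldots,y_r^j$.
\end{lemma}
\begin{proof}
This is classical. The element $y_1^j$ is injective on $A$, and $A/y_1^jA$ is an iterated extension of $j$ copies of $A/y_1A$. By the snake lemma, $y_2,\ldots,y_r$ is regular on $A/y_1^jA$. Now use induction on $r$.
\end{proof}

Let $X$ be $T$-filtrable and put $Z:=X^T$. Since $T$ acts trivially on $Z$ and $U_{i,1}=\bbG_m$, we have
$$[Z(i,1)/T]=Z\times[\bullet/\bbG_m^{r-i}]\,.$$
The projection $[Z(i,1)/T]\to[Z(i-1,1)/T]$ is induced by the coordinate inclusion $\bbG_m^{r-i}\subset\bbG_m^{r-i+1}$, and so has a retraction. Thus condition (b) of Lemma \ref{lem:Koszul} holds for $Z$ and $j=1$, and $x_1,\ldots,x_r$ is regular on $\pi_\ast E[Z]$. By Corollary \ref{cor:splitting}, this sequence is regular on $\pi_\ast E[X]$. By Lemma \ref{lem:powers}, so is $x_1^j,\ldots,x_r^j$ for every $j$. Writing $A_n:=\pi_{o,n}E[X]$, we conclude from Lemma \ref{lem:Koszul} that pull-back induces isomorphisms
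$$A_n/(x_1^j,\ldots,x_r^j)A_n\stackrel{\simeq}{\too}\pi_{o,n}E(X\times^T(\bbA^j\backslash\{0\})^r)\qquad j\geq1,\ n\in\bbZ\,.$$
Being induced by pull-back from $X$, they identify the transition maps on the right with the quotient maps on the left. These are surjective, so the $\mathrm{lim}^1$-term in the Milnor sequence of $E_T(X)$ vanishes. Since $I^{rj}\subset(x_1^j,\ldots,x_r^j)\subset I^j$, we obtain
$$\pi_{o,n}E_T(X)\simeq\mathrm{lim}_{j\geq1}\,\pi_{o,n}E(X\times^T(\bbA^j\backslash\{0\})^r)\simeq(A_n)^\wedge_I\,.$$
Combined with item (ii), this gives both isomorphisms of item (iii).\qed

\end{document}
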